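\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\PG}{\operatorname{PG}}

\title[Base change and Ramanujan double covers]{Quadratic base change on the
oriented Singer conic and Ramanujan double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

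\begin{abstract}
Let $q$ be an odd prime power. Hung and Kang showed, using a quaternionic
action on $\ell$-adic cohomology, that the odd multiplicative periods of the
oriented trace conic in $\F_{q^3}$ have absolute value at most $2\sqrt q$.
We give a short proof of their theorem. Counting pairs of conic points shows
that the square of a period over $\F_q$ differs from a period over
$\F_{q^2}$ by a number of absolute value $2q$. The best constant $K$ in a
bound $K\sqrt q$ valid for all $q$ therefore satisfies $K^2\le K+2$. The
ordinary Weil bound is needed only to know that $K$ is finite.

As a consequence, we recover their explicit Ramanujan double cover of the
point--line incidence graph of $\PG(2,q)$.
\end{abstract}

\maketitle

\section{Introduction}

For odd $q$, Hung and Kang \cite{HK} exhibited a dihedral Cayley graph that
is a Ramanujan double cover of the incidence graph of $\PG(2,q)$. Its new
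eigenvalues are given by character sums along a conic, and the substance of
their work is the bound $2\sqrt q$ for these sums. The purpose of this paper
is to derive that bound from a counting identity.

We begin with the sums. Let $q$ be an odd prime power, and put
\[
  F=\F_q,\qquad E=\F_{q^3},\qquad N=q^2+q+1,\qquad \Tr=\Tr_{E/F}.
\]
Let $F^{\times2}$ be the group of nonzero squares of $F$, and let $\eta_F$ be
the quadratic character. The cyclic groups
\[
  C_N=E^\times/F^\times,\qquad C_{2N}=E^\times/F^{\times2}
\]
have orders $N$ and $2N$. Write $[x]$ for the class of $x$ in $C_N$, and call
$x\in E^\times$ \emph{isotropic} if $\Tr(x^2)=0$. The isotropic classes form
the \emph{trace conic} $D\subset C_N$. An isotropic vector $e$ determines a
lift $\ell_e:D\to C_{2N}$ by
\begin{equation}\label{eq:lift}
  \ell_e([x])=F^{\times2}\,x\Tr(ex)\quad([x]\ne[e]),
  \qquad
  \ell_e([e])=F^{\times2}\,(2e).
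\end{equation}
Its image $\mathcal C^+$ is the \emph{oriented conic}. Multiplying $e$ by a
nonsquare of $F$ gives the opposite orientation, so statements about all $e$
cover both orientations of \cite{HK}. A character
$\lambda:E^\times\to\C^\times$ is \emph{odd} if
$\lambda|_{F^\times}=\eta_F$. Such a character factors through $C_{2N}$, and
its \emph{period} is
\[
  S_\lambda=\sum_{\xi\in\mathcal C^+}\lambda(\xi).
\]

\begin{theorem}[Period bound {\cite[Theorem~1.1]{HK}}]\label{thm:period}
For every odd prime power $q$, every isotropic $e$ and every odd character
$\lambda$,
\[
  |S_\lambda|\le2\sqrt q.
\]
\end{theorem}

Applied directly, Weil's theorem gives at best $4\sqrt q$. The proof in
\cite{HK} gains the factor two by studying a projective action of the Klein
four-group on the cohomology of a local system. We compare the fields $\F_q$
and $\F_{q^2}$ instead. Let $\lambda'$ be the composite of $\lambda$ with the
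norm from $\F_{q^6}$ to $\F_{q^3}$, and let $S_{\lambda'}$ be its period on
the oriented conic over $\F_{q^2}$. We prove that
\begin{equation}\label{eq:intro-identity}
  S_\lambda^2-S_{\lambda'}=2\sum_{\Tr z=2}\lambda(z).
\end{equation}
The reason is that the $q^2$ Galois-stable pairs of distinct conic points
correspond, by multiplication, to the $q^2$ elements of trace $2$. The right
side has absolute value $2q$. So a period larger than $2\sqrt q$ would give
rise to periods over $\F_{q^2},\F_{q^4},\dots$ that eventually violate
Weil's bound.

To state the application, let $\Dih(A)=A\rtimes\langle s\rangle$, where $A$
is a finite cyclic group and $s$ is an involution inverting $A$. In the
Cayley graph $\Cay(H,T)$, each $g\in H$ is joined to $gt$ for $t\in T$. A
connected $(q+1)$-regular bipartite graph is \emph{Ramanujan} if its
eigenvalues other than $\pm(q+1)$ lie in $[-2\sqrt q,2\sqrt q]$. Let
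$\mathcal I_q$ denote the point--line incidence graph of $\PG(2,q)$.

\begin{theorem}[Ramanujan double cover {\cite[Theorem~1.2]{HK}}]
\label{thm:cover}
For every odd prime power $q$ and every isotropic $e$, the graph
\[
  \widetilde{\mathcal I}_q=\Cay\bigl(\Dih(C_{2N}),\,s\mathcal C^+\bigr)
\]
is connected, $(q+1)$-regular, bipartite and Ramanujan. The projection
$C_{2N}\to C_N$ makes it a double cover of $\mathcal I_q$, and the
corresponding signing of $\mathcal I_q$ is invariant under the Singer group
$C_N$.
\end{theorem}

The lift \eqref{eq:lift} is due to Feng, Momihara and Xiang
\cite[Section~3]{FMX}, who evaluated its additive character sums. Signings as
a source of expanding double covers go back to Bilu and Linial \cite{BL}, and
Marcus, Spielman and Srivastava \cite{MSS} established the existence of a
Ramanujan signing for each regular bipartite graph.

Both theorems above belong to Hung and Kang, and
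Sections~\ref{sec:singer} and~\ref{sec:conic} reprove the elementary part of
their setup. Our contribution is the identity \eqref{eq:intro-identity},
which we have not found in the literature, and the proof built on it. The
identity resembles Carlitz's relation between Kloosterman sums over $\F_q$
and $\F_{q^2}$ \cite{Carlitz}. Removing a constant by passing to extension
fields is also a familiar device: it occurs in the Stepanov--Bombieri proof
of the Riemann hypothesis for curves \cite{Bombieri}, and is a form of the
tensor power trick \cite[Section~1.9]{Tao}. The only external results we use
are the absolute value of a Gauss sum and the standard Weil bound, stated as
Theorem~\ref{thm:weil}.

Section~\ref{sec:singer} recalls the Singer difference set and the spectrum
of a dihedral Cayley graph. Section~\ref{sec:conic} parametrizes the oriented
conic. Section~\ref{sec:estimate} proves \eqref{eq:intro-identity} and
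deduces the two theorems.

\section{Singer symmetry and dihedral spectra}\label{sec:singer}

\subsection{The difference set}

The first lemma is Singer's theorem \cite{Singer} in our coordinates.

\begin{lemma}[Singer difference set]\label{lem:singer}
The set $D$ has $q+1$ elements, and each $c\ne1$ in $C_N$ equals $d/d'$ for
exactly one pair $(d,d')\in D^2$. In particular, for $d_1,\dots,d_4\in D$,
\begin{equation}\label{eq:sidon}
  d_1d_2=d_3d_4\quad\Longrightarrow\quad\{d_1,d_2\}=\{d_3,d_4\}.
\end{equation}
\end{lemma}

\begin{proof}
As $N$ is odd, squaring permutes $C_N$. It carries $D$ onto the projective
line $\Tr z=0$, which has $q+1$ points. Let $c=[g]\ne1$, so that
$g^2\notin F$. The classes $[x]$ and $[gx]$ both lie in $D$ exactly when
$z=x^2$ satisfies $\Tr z=\Tr(g^2z)=0$. These two linear conditions are
independent, so they determine $[z]$, and hence $[x]$, uniquely. For
\eqref{eq:sidon}, either $d_1=d_3$, or the uniqueness applies to
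$d_1/d_3=d_4/d_2$.
\end{proof}

\subsection{Dihedral Cayley graphs}

Let $X$ be a subset of a finite cyclic group $A$. The graph
$\Cay(\Dih(A),sX)$ is $|X|$-regular and bipartite with parts $A$ and $sA$,
and
\begin{equation}\label{eq:adjacency}
  a\sim sb\quad\Longleftrightarrow\quad ab\in X\qquad(a,b\in A).
\end{equation}
Take $A=C_N$ and $X=D$. Assigning the point $Fx^2$ to $[x]$ and the line
$\Tr(y^2z)=0$ to $s[y]$ turns \eqref{eq:adjacency} into incidence. Thus
\begin{equation}\label{eq:base}
  \mathcal I_q\cong\Cay\bigl(\Dih(C_N),sD\bigr).
\end{equation}

\begin{lemma}[Dihedral spectrum]\label{lem:spectrum}
The eigenvalues of $\Cay(\Dih(A),sX)$, with multiplicity, are
$\pm|\chi(X)|$, where $\chi$ runs over the characters of $A$ and
$\chi(X)=\sum_{x\in X}\chi(x)$.
\end{lemma}

\begin{proof}
By \eqref{eq:adjacency}, the biadjacency matrix $M$ satisfies
$M\chi=\chi(X)\overline\chi$. It maps one orthogonal basis of characters to
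multiples of another, so its singular values are the numbers $|\chi(X)|$.
\end{proof}

\section{The oriented conic}\label{sec:conic}

Fix an isotropic $e$. For $x\in E$ write $x_i=x^{q^i}$. We apply this
notation, and the trace, to polynomials coefficient by coefficient. The
following parametrization is a normalized form of the one in
\cite[Lemma~4.3]{HK}. The identity \eqref{eq:pairing} expresses the
square-class property of the lift found in \cite[Lemma~3.3]{FMX}.

\begin{lemma}[Normalized parametrization]\label{lem:param}
There is a separable quadratic polynomial $P\in E[t]$ with leading
coefficient $2e$ such that
\begin{equation}\label{eq:pairing}
  \Tr\bigl(P(u)P(v)\bigr)=2(u-v)^2\qquad\text{in }F[u,v].
\end{equation}
\end{lemma}

\begin{proof}
Choose $y\in E$ with $\Tr(ey)=1$ and put $f=y-\frac12\Tr(y^2)e$. Then
$\Tr(f^2)=0$ and $\Tr(ef)=1$. Let $h=e_1f_2-e_2f_1$. The vector
$(h_0,h_1,h_2)$ is the cross product of $(e_0,e_1,e_2)$ and $(f_0,f_1,f_2)$,
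so $\Tr(eh)=\Tr(fh)=0$. Moreover,
\[
  h^2=(e_1^2+e_2^2)(f_1^2+f_2^2)-(e_1f_1+e_2f_2)^2
     =e^2f^2-(1-ef)^2=2ef-1,
\]
whence $\Tr(h^2)=2-3=-1$. The polynomial
\[
  P(t)=2et^2+2ht+f
\]
has discriminant $4h^2-8ef=-4\ne0$, and expanding gives
$\Tr(P(u)P(v))=2u^2+2v^2-4uv$.
\end{proof}

Setting $u=v$ in \eqref{eq:pairing}, and comparing coefficients of $u^2$,
we find
\begin{equation}\label{eq:two-relations}
  \Tr\bigl(P(t)^2\bigr)=0,\qquad \Tr\bigl(eP(t)\bigr)=1.
\end{equation}
Put $P(\infty)=2e$. For distinct points $u,v$ of the projective line, let
$\Delta(u,v)=(u-v)^2$ if both are finite, and $\Delta(u,v)=1$ otherwise. Then
\begin{equation}\label{eq:delta}
  \Tr\bigl(P(u)P(v)\bigr)=2\Delta(u,v)\ne0
  \qquad(u,v\in\PP^1(F),\ u\ne v).
\end{equation}

\begin{lemma}[Periods as sums on the line]\label{lem:line}
Let $P\in E[t]$ be any quadratic with leading coefficient $2e$ that satisfies
\eqref{eq:pairing}. Then $u\mapsto[P(u)]$ is a bijection $\PP^1(F)\to D$,
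and for every odd $\lambda$,
\[
  S_\lambda=\sum_{u\in\PP^1(F)}\lambda\bigl(P(u)\bigr).
\]
\end{lemma}

\begin{proof}
Each $P(u)$ has $\Tr(P(u)^2)=0$. By \eqref{eq:delta}, these $q+1$ vectors are
nonzero and no two are proportional, so they represent all of $D$. Since
$\Tr(eP(u))=1$ for finite $u$ and $P(\infty)=2e$, formula \eqref{eq:lift}
reads $\ell_e([P(u)])=F^{\times2}P(u)$ for every $u$.
\end{proof}

\section{The base-change estimate}\label{sec:estimate}

Throughout this section $\lambda$ is odd, and $P$ is the polynomial of
Lemma~\ref{lem:param}.

\subsection{A preliminary bound}

We use Weil's bound \cite{Weil} in the following standard form; see
\cite[Theorem~2]{Katz} or \cite[Theorem~2.1]{Wan}.

\begin{theorem}[Weil]\label{thm:weil}
Let $\mathcal A=F[\theta]$ be an $F$-algebra of dimension $n$ that is a
product of fields. Let $\chi$ be a nontrivial character of
$\mathcal A^\times$, extended by zero to $\mathcal A$. Then
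\[
  \Bigl|\sum_{u\in F}\chi(u-\theta)\Bigr|\le(n-1)\sqrt q.
\]
\end{theorem}

Any absolute constant in the next lemma would serve our purpose.

\begin{lemma}[Crude period bound]\label{lem:crude}
One has $|S_\lambda|\le6\sqrt q$.
\end{lemma}

\begin{proof}
Let $\mathcal A=E[t]/(P)$, and let $\theta$ be the class of $t$. As $P$ is
separable, $\mathcal A$ is $E\times E$ or a quadratic field extension of $E$.
In both cases the norm $\mathcal A^\times\to E^\times$ is onto, so
$\chi=\lambda\circ\Nm_{\mathcal A/E}$ is nontrivial.

By \eqref{eq:two-relations}, the conjugates $P_0,P_1,P_2$ of $P$ satisfy
$\sum P_i^2=0$ and $\sum e_iP_i=1$. A common root of two of them would be a
root of all three by the first relation, which the second forbids. A nonzero
polynomial of $F[t]$ vanishing at $\theta$ is divisible by each $P_i$, and so
has degree at least $6=\dim_F\mathcal A$. Hence $\mathcal A=F[\theta]$.

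Finally, $P(u)=2e\Nm_{\mathcal A/E}(u-\theta)$ for $u\in F$.
Lemma~\ref{lem:line} and Theorem~\ref{thm:weil} give
$|S_\lambda|\le1+5\sqrt q\le6\sqrt q$.
\end{proof}

\subsection{Pairs of conic points}

Let $F'=\F_{q^2}$ and $E'=\F_{q^6}$. The trace of $E'/F'$ is $F'$-linear and
agrees with $\Tr$ on $E$, so we denote it by the same symbol. Thus $e$ is
still isotropic, and \eqref{eq:pairing}, \eqref{eq:delta} and
Lemma~\ref{lem:line} hold for $E'/F'$ with the same $P$.

The automorphism $\sigma:x\mapsto x^{q^3}$ of $E'$ has fixed field $E$ and
acts on $F'$ by $u\mapsto u^q$. Define
\[
  \lambda'(x)=\lambda\bigl(x\,\sigma(x)\bigr)\qquad(x\in E'^\times).
\]
For $u\in F'^\times$ we have $\lambda'(u)=\eta_F(u^{q+1})=\eta_{F'}(u)$, so
$\lambda'$ is odd for $E'/F'$. With the convention $\infty^q=\infty$, its
period is
\begin{equation}\label{eq:lifted-period}
  S_{\lambda'}=\sum_{u\in\PP^1(F')}\lambda\bigl(P(u)P(u^q)\bigr).
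\end{equation}

\begin{proposition}[Base-change identity]\label{prop:identity}
Let $J_\lambda=\sum_{z\in E,\ \Tr z=2}\lambda(z)$. Then
\[
  S_\lambda^2-S_{\lambda'}=2J_\lambda
  \qquad\text{and}\qquad |J_\lambda|=q.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: a bijection.}
Let $\Omega$ be the set of two-element subsets $\{u,v\}$ of $\PP^1(F')$ that
are stable under the $q$th power map. It consists of $q(q+1)/2$ \emph{split}
pairs, contained in $\PP^1(F)$, and $q(q-1)/2$ \emph{nonsplit} pairs
$\{u,u^q\}$ with $u\in F'\setminus F$. So $|\Omega|=q^2$.

For a split pair, $\Delta(u,v)$ is a nonzero square of $F$. For a nonsplit
pair it is a nonsquare of $F$, because $\sigma$ negates its square root
$u-u^q$. In both cases $P(u)P(v)$ is fixed by $\sigma$, so
\[
  z(u,v)=\frac{P(u)P(v)}{\Delta(u,v)}
\]
lies in $E$. By \eqref{eq:delta} it has trace $2$. Its class in
$E'^\times/F'^\times$ is the product of the conic points $[P(u)]$ and
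$[P(v)]$. By \eqref{eq:sidon} and Lemma~\ref{lem:line}, both applied to
$E'/F'$, this class determines $\{u,v\}$. Since $E$ has exactly $q^2$
elements of trace $2$, the map
\[
  z:\Omega\longrightarrow\{w\in E:\Tr w=2\}
\]
is a bijection.

\medskip
\noindent\textit{Step 2: the identity.}
As $\lambda$ is odd, $\lambda(P(u)P(v))$ equals $\lambda(z(u,v))$ for a split
pair and $-\lambda(z(u,v))$ for a nonsplit pair. Expanding the square of the
sum in Lemma~\ref{lem:line}, and grouping conjugate terms in
\eqref{eq:lifted-period}, we get
\begin{align*}
  S_\lambda^2&=\sum_{u\in\PP^1(F)}\lambda\bigl(P(u)^2\bigr)
     +2\sum_{\{u,v\}\text{ split}}\lambda\bigl(z(u,v)\bigr),\\
  S_{\lambda'}&=\sum_{u\in\PP^1(F)}\lambda\bigl(P(u)^2\bigr)
     -2\sum_{\{u,v\}\text{ nonsplit}}\lambda\bigl(z(u,v)\bigr).
\end{align*}
By Step~1, the difference is $2J_\lambda$.

\medskip
\noindent\textit{Step 3: the absolute value.}
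This is the classical evaluation of an Eisenstein sum
\cite[Chapter~12]{BEW}. Let $\psi$ be a nontrivial additive character of $F$.
The sum of $\lambda$ over the nonzero elements of trace zero vanishes, since
multiplication by a nonsquare of $F$ permutes them and negates $\lambda$.
Every other element of $E^\times$ is uniquely $aw$ with $a\in F^\times$ and
$\Tr w=2$. Therefore
\[
  \sum_{x\in E^\times}\lambda(x)\psi(\Tr x)
  =J_\lambda\sum_{a\in F^\times}\eta_F(a)\psi(2a).
\]
The two Gauss sums have absolute values $q^{3/2}$ and $q^{1/2}$, so
$|J_\lambda|=q$.
\end{proof}

\subsection{Application to the periods and the cover}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $K$ be the supremum of $|S_\lambda|/\sqrt q$ over all odd prime powers
$q$, all isotropic $e$ and all odd $\lambda$. It is finite by
Lemma~\ref{lem:crude}. For any triple $(q,e,\lambda)$, the triple
$(q^2,e,\lambda')$ also occurs in the supremum, so
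Proposition~\ref{prop:identity} gives
\[
  |S_\lambda|^2\le|S_{\lambda'}|+2q\le(K+2)q.
\]
Hence $K^2\le K+2$, that is, $(K-2)(K+1)\le0$. Thus $K\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The graph is bipartite of degree $|\mathcal C^+|=q+1$. Since $N$ is odd, we
may write $C_{2N}=C_N\times\{\pm1\}$ and $\ell_e(d)=(d,\varepsilon_d)$. By
\eqref{eq:adjacency}, the vertices $(a,\alpha)$ and $s(b,\beta)$ are adjacent
exactly when $ab\in D$ and $\alpha\beta=\varepsilon_{ab}$. In view of
\eqref{eq:base}, this is the double cover of $\mathcal I_q$ in which the edge
$\{a,sb\}$ has sign $\varepsilon_{ab}$. Left multiplication by $C_N$
preserves the product $ab$, and hence the signing.

By Lemma~\ref{lem:spectrum}, the eigenvalues are $\pm|\chi(\mathcal C^+)|$
for the characters $\chi$ of $C_{2N}$. The trivial character gives
$\pm(q+1)$. A nontrivial character that factors through $C_N$ has
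\[
  |\chi(\mathcal C^+)|^2=|\chi(D)|^2=q+1+\sum_{c\in C_N,\ c\ne1}\chi(c)=q
\]
by Lemma~\ref{lem:singer}. All remaining characters are odd, and for them
$|\chi(\mathcal C^+)|\le2\sqrt q$ by Theorem~\ref{thm:period}. As
$2\sqrt q<q+1$, the eigenvalue $q+1$ is simple. The graph is therefore
connected and Ramanujan.
\end{proof}

\begin{remark}[Cohomological picture]
This remark is not used above. In \cite[Lemma~4.1]{HK}, which is stated for
abstract local systems, Frobenius is factored as $R\otimes\Theta$ with both
factors of rank two and $\tr R=\tr R^2=-1$. For the conic this gives
$S_\lambda=\tr\Theta$ and $S_{\lambda'}=\tr\Theta^2$.
Proposition~\ref{prop:identity} thus corresponds to the relation
$(\tr\Theta)^2-\tr\Theta^2=2\det\Theta$, and it identifies $\det\Theta$ with
$J_\lambda$. The period bound needs only this relation, and the counting
argument supplies it without constructing $\Theta$.
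\end{remark}

\begin{thebibliography}{99}

\bibitem{BEW}
B.~C. Berndt, R.~J. Evans, and K.~S. Williams,
\emph{Gauss and Jacobi sums}, Wiley, New York, 1998.

\bibitem{BL}
Y.~Bilu and N.~Linial,
\emph{Lifts, discrepancy and nearly optimal spectral gap},
Combinatorica \textbf{26} (2006), 495--519.

\bibitem{Bombieri}
E.~Bombieri,
\emph{Counting points on curves over finite fields (d'apr\`es
S.~A.~Stepanov)}, S\'eminaire Bourbaki 1972/73, Exp.~430, Lecture Notes in
Math., vol.~383, Springer, 1974, pp.~234--241.

\bibitem{Carlitz}
L.~Carlitz,
\emph{Kloosterman sums and finite field extensions},
Acta Arith. \textbf{16} (1969), 179--193.

\bibitem{FMX}
T.~Feng, K.~Momihara, and Q.~Xiang,
\emph{Cameron--Liebler line classes with parameter $x=\frac{q^2-1}{2}$},
J. Combin. Theory Ser. A \textbf{133} (2015), 307--338; arXiv:1406.6526.

\bibitem{HK}
P.-C. Hung and M.-H. Kang,
\emph{Character sums on an oriented Singer conic and explicit Ramanujan
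double covers}, arXiv:2609.14332 (2026).

\bibitem{Katz}
N.~M. Katz,
\emph{An estimate for character sums},
J. Amer. Math. Soc. \textbf{2} (1989), 197--200.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava,
\emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees},
Ann. of Math. (2) \textbf{182} (2015), 307--325.

\bibitem{Singer}
J.~Singer,
\emph{A theorem in finite projective geometry and some applications to number
theory}, Trans. Amer. Math. Soc. \textbf{43} (1938), 377--385.

\bibitem{Tao}
T.~Tao,
\emph{Structure and randomness: pages from year one of a mathematical blog},
American Mathematical Society, Providence, RI, 2008.

\bibitem{Wan}
D.~Wan,
\emph{Generators and irreducible polynomials over finite fields},
Math. Comp. \textbf{66} (1997), 1195--1212.

\bibitem{Weil}
A.~Weil,
\emph{On some exponential sums},
Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

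\end{thebibliography}

\end{document}
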